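\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}[theorem]{Reduction}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\begin{document}
\title[Cayley representations over dihedral groups]{The number of Cayley representations of a digraph over a dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two subsets of a group $R$ are equivalent if an automorphism of $R$ maps one to the other, and $R$ is a DCI-group if isomorphic Cayley digraphs of $R$ always have equivalent connection sets. For $n\ge3$, the dihedral group of order $2n$ is known to be a DCI-group exactly when $n$ is odd and square-free.

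We prove a quantitative version of this result for all dihedral groups. Let $k$ be the powerful part of $n$. For odd $n$, a digraph has at most $k$ inequivalent connection sets, and this bound is attained for infinitely many $k$. For even $n$ the bound holds up to an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}
For a subset $S$ of a finite group $R$, the \textit{Cayley digraph} $\Cay(R,S)$ has vertex set $R$ and an arc from $x$ to $sx$ for each $x\in R$ and $s\in S$. We call $\Cay(R,S)$ and $\Cay(R,T)$ \textit{equivalent} if $T=S^\alpha$ for some $\alpha\in\Aut(R)$. Equivalent digraphs are isomorphic, and $R$ is a \textit{DCI-group} if the converse always holds.

From now on $R$ is dihedral of order $2n$, with $n\ge3$. Let $h(n)$ be the largest number of pairwise isomorphic, pairwise inequivalent Cayley digraphs of $R$. Thus $R$ is a DCI-group if and only if $h(n)=1$. By an argument of Babai~\cite{Babai}, $h(n)$ is also the largest number of conjugacy classes of regular subgroups isomorphic to $R$ in the automorphism group of a digraph.

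Babai proved that $h(p)=1$ for odd primes $p$, and Dobson, Morris and Spiga~\cite{DMS} proved that $h(3p)=1$ for primes $p\ge5$. Morris~\cite{Morris} treated products of two or three distinct odd primes. Kov\'acs and Somlai~\cite{KS} then showed that $h(n)=1$ for all odd square-free $n$, and Dobson and Morris~\cite{DM} have given a second proof. For all other $n$ we have $h(n)>1$, see~\cite{DMuS,KS}, and it remains to say how large $h(n)$ can be. For cyclic groups, Muzychuk~\cite{Mu99} bounded the analogous number by $|\Z_n^\times|$, and later solved the isomorphism problem~\cite{Mu04}.

The \textit{powerful part} $k(n)$ of $n$ is the quotient of $n$ by the product of the primes dividing $n$ exactly once. We show that it controls $h(n)$.

\begin{theorem}\label{main}
If $n$ is odd, then $h(n)\le k(n)$. If $n$ is even, then $h(n)\le3k(n)$ when $3\nmid n$, and $h(n)\le36k(n)$ when $3\mid n$.
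\end{theorem}

The positive results on dihedral groups listed above form the case where $n$ is odd and $k(n)=1$. They are not used in the proof. The first bound is best possible, and so is the constant in the second.

\begin{theorem}\label{sharp}
Let $k$ be odd and divisible by the fifth power of each of its prime divisors. Then $h(n)=k(n)=k$ for infinitely many odd $n$. Moreover, $h(n)\ge3$ whenever $n\equiv2\pmod4$. In both cases the examples are undirected.
\end{theorem}

In particular, $h(n)=3$ for every even square-free $n$ prime to $3$. We do not expect the constant $36$ to be optimal, and we do not determine whether $k(n)$ can be attained when a prime has exponent $2$, $3$ or $4$ in $n$. Theorem~\ref{main} depends on the classification of finite simple groups, through Lemma~\ref{primitive}.

The examples are constructed in Section~\ref{examples}. Section~\ref{basic} collects facts on permutation groups, and Section~\ref{notation} reduces Theorem~\ref{main} to isomorphisms of a special shape. These are counted in Sections~\ref{caseI} and~\ref{caseII}.

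\section{Examples: the lower bounds}\label{examples}
The following model is used throughout. Put $\Omega:=\Z_n\times\{0,1\}$ and $o:=(0,0)$, and call $\Z_n\times\{0\}$ and $\Z_n\times\{1\}$ the \textit{sides} of $\Omega$. Write $(x,i)+z:=(x+z,i)$ and let $C$ be the group of these translations. We identify $R$ with the regular group $\langle C,b\rangle$, where $b\colon(x,i)\mapsto(-x,1-i)$.

The Cayley digraphs of $R$ are the $R$-invariant digraphs on $\Omega$. Each is determined by the sets $S_0,S_1\subseteq\Z_n$ of out-neighbours of $o$ on the two sides, and is undirected when $S_0=-S_0$. The automorphisms of $R$ act as the maps $(x,i)\mapsto(ux+ic,i)$, with $u\in\Z_n^\times$ and $c\in\Z_n$.

\begin{lemma}\label{three}
If $n=2m$ with $m\ge3$ odd, then $h(n)\ge3$.
\end{lemma}
\begin{proof}
Let $V=\{0,w_1,w_2,w_3\}$ be a Klein group and consider the graph $\Cay(\Z_m\times V,\{(0,w_1),(\pm1,w_2)\})$. Let $\chi_i\colon V\to\{\pm1\}$ have kernel $\langle w_i\rangle$. The maps $(x,w)\mapsto(\chi_i(w')x+c,w+w')$, for $(c,w')\in\Z_m\times V$, form a regular dihedral group of automorphisms. For $i=1,2,3$, the resulting connection sets contain respectively $1$, $2$ and $0$ rotations of even order, so they are inequivalent.
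\end{proof}

For odd $n$ we use auxiliary primes to record linear functionals of a permutation of $\Z_{p^a}$. The device is the graph of a discrete logarithm, familiar from Ruzsa's Sidon sets~\cite{Ruzsa}.

Fix an odd prime power $p^a$ and a finite set of \textit{probes} $s=(j_s,d_s,c_s,t_s)$, where $j_s\in\{0,1\}$, $d_s\in\Z_{p^a}$ and $0\le c_s\le t_s\le a$. We assume that at least three probes have $j_s=1$. Fix also a \textit{test}, that is, a homomorphism $\Psi$ from $\prod_s\Z_{p^{t_s}}$ to an abelian group which vanishes on $(j_s)_s$. For a permutation $f$ of $\Z_{p^a}$ set
\[
f_1(x):=f(x),\qquad f_0(x):=-f(-x),\qquad \delta_s(x):=f_{j_s}(x+d_s)-f_0(x)\bmod p^{t_s}.
\]
We call $f$ \textit{admissible} if, for some unit $u$ and all $s$ and $x$,
\begin{itemize}
\item $f(x+p^{c_s})\equiv f(x)+up^{c_s}\pmod{p^{t_s}}$;
\item $\delta_s$ is constant modulo $p^{c_s}$, and has period $d_s$ if $j_s=0$;
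\item $\Psi((\delta_s(x))_s)$ has a value $\Psi(f)$ independent of $x$.
\end{itemize}
The first condition then holds for $f_0$ too, so $\delta_s$ has period $p^{c_s}$. The identity is admissible.

\begin{lemma}\label{simulate}
Let $k>1$ be odd with $k(k)=k$. For each prime power $p^a$ exactly dividing $k$, suppose that we have probes, a test, and $h_p$ admissible permutations, no two of whose values $\Psi(f)$ differ by a factor in $\Z_{p^a}^\times$. Then, for infinitely many odd $n$ with $k(n)=k$, there are $\prod_ph_p$ isomorphic and pairwise inequivalent undirected Cayley graphs of $R$.
\end{lemma}
\begin{proof}
First fix $p$. Choose distinct primes $q_s\equiv1\pmod{p^a}$ not dividing $k$, and surjective homomorphisms $\log\colon\Z_{q_s}^\times\to\Z_{p^a}$. For admissible $f$, define subsets of the cyclic group $\Z_{p^a}\times\prod_s\Z_{q_s}$ by
\begin{align*}
X_s(f)&:=\{(x,y)\mid y_s\ne0,\ x\equiv\delta_s(0)+up^{c_s}\log y_s\!\!\pmod{p^{t_s}}\},\\
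X_*&:=\{(0,y)\mid y_s\ne0\text{ for all }s,\ \Psi((p^{c_s}\log y_s)_s)=0\}.
\end{align*}
We view $X_s(f)$ as a connection set on side $j_s$, and $X_*$ as one on side $0$. Choose $\beta_s(x)\in\Z_{q_s}^\times$, depending on $x$ only through $\delta_s(x)$, with
\[
up^{c_s}\log\beta_s(x)\equiv\delta_s(x)-\delta_s(0)\pmod{p^{t_s}}.
\]
The permutation
\[
\varphi_f\colon\ (x,y,0)\mapsto(f_0(x),\beta(x)y,0),\qquad(x,y,1)\mapsto(f_1(x),\beta(-x)y,1)
\]
commutes with $b$. It preserves the digraph of $X_*$, by the third condition.

We claim that $\varphi_f$ maps the digraph of $X_s(\mathrm{id})$ onto that of $X_s(f)$. They have the same valency, so it suffices to follow an arc from $(x,y,0)$ to $(x',y',j_s)$. Put $z:=y_s'-y_s$, so that $x'\equiv x+d_s+p^{c_s}\log z$. If $j_s=0$, then $\delta_s(x')=\delta_s(x)$. If $j_s=1$, then $\delta_s(-x')=\delta_s(-x-d_s)=\delta_s(x)$. In both cases $y_s$ and $y_s'$ are multiplied by $\beta_s(x)$, and
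\[
f_{j_s}(x')-f_0(x)\equiv\delta_s(x)+up^{c_s}\log z\equiv\delta_s(0)+up^{c_s}\log(\beta_s(x)z).
\]
This proves the claim.

Now suppose that an automorphism of the dihedral group fixes $X_*$ and maps each $X_s(f)$ to $X_s(f')$. Let its multiplier be $(v,w)$ and its translation on side $1$ be $(x^*,y^*)$. Projecting on $\Z_{q_s}$ gives $y^*_s=0$ when $j_s=1$. Following elements with $y_s=1$, we get
\[
v\delta_s(0)+j_sx^*\equiv\delta'_s(0)+u'p^{c_s}\log w_s,\qquad\Psi((p^{c_s}\log w_s)_s)=0.
\]
Hence $\Psi(f')=v\Psi(f)$.

Do this for all $p\mid k$, with distinct auxiliary primes, and let $Z$ be the product of the cyclic groups. A choice of one $f$ for each $p$ gives nonempty sets $X_1,\dots,X_r\subseteq Z$, the preimages of the sets above. For a large prime $\ell$ take $\Z_n=Z\times\Z_\ell$. Let $S_1$ be the union of the $X_i\times\{2^i\}$ with $X_i$ on side $1$, and let $S_0$ be the union of the $\pm(X_i\times\{2^i\})$ with $X_i$ on side $0$. The product of the maps $\varphi_f$ with the identity of $\Z_\ell$ shows that all choices give isomorphic graphs.

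A set of at least three powers of $2$ has no nontrivial affine symmetry over $\mathbb Q$, and hence none modulo a large prime. So an equivalence between two of our graphs is trivial on $\Z_\ell$ and matches up the sets $X_i$. By the preceding computation, the two choices coincide.
\end{proof}

\begin{lemma}\label{five}
If $p$ is odd and $a\ge5$, then one can take $h_p=p^a$ in Lemma~$\ref{simulate}$.
\end{lemma}
\begin{proof}
Write $x=\sum_tx_tp^t$ with $|x_t|<p/2$, and put $\Delta_dg(x):=g(x+d)-g(x)$. Suppose first that $a=5$. Set
\[
\xi:=x-x_0,\qquad\eta:=\xi-px_1,\qquad\omega(x):=\tfrac12(\xi(x+1)-\xi(x-1)).
\]
Then $\xi$ and $\eta$ are odd functions, and $\omega$ is even, of period $p$ and divisible by $p$. For $\theta_1,\dots,\theta_5\in\{0,\dots,p-1\}$ let
\[
f(x):=x+\theta_1p(1+\omega)\xi+\theta_2p^2\xi+\theta_3p^2\eta+\theta_4p^2x\xi+\theta_5p\xi\eta.
\]
This is a permutation, since $\Delta_{p^t}f\equiv p^t\pmod{p^{t+1}}$ for $0\le t\le4$. We obtain $f_0$ by changing the signs of the last two terms. With $\varepsilon_1=1$, $\varepsilon_0=-1$ and $\nu(x):=\frac12(f(x+1)-f(x-1))$, we have
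\begin{align*}
f_i&\equiv x+\theta_1p\xi,\qquad\nu\equiv1+\theta_1p\omega&&\pmod{p^3},\\
\Delta_pf_i&\equiv p\nu+\theta_1p^2+\theta_2p^3+\varepsilon_i\theta_4p^3x&&\pmod{p^4},\\
\Delta_{p^2}f_i&\equiv p^2\nu+\theta_1p^3+(\theta_2+\theta_3)p^4+\varepsilon_i(\theta_4p^4x+\theta_5p^3\xi)&&\pmod{p^5}.
\end{align*}
Take the probes $(1,d,2,4)$ for all $d$, the probes $(1,d,3,5)$ for all $d$ divisible by $p$, and $(0,p,2,4)$ and $(0,p^2,3,5)$. The congruences give the first two conditions of admissibility, with $u=1+\theta_1p$. They also give
\begin{align*}
\Delta_1f_1&\equiv1&&\pmod{p^2},\\
\Delta_pf_0+\Delta_pf_1-2p\nu&\equiv2\theta_1p^2+2\theta_2p^3&&\pmod{p^4},\\
\Delta_{p^2}f_0+\Delta_{p^2}f_1-2p^2\nu&\equiv2\theta_1p^3+2(\theta_2+\theta_3)p^4&&\pmod{p^5},\\
\Delta_1(\Delta_pf_1-p\nu)&\equiv\theta_4p^3&&\pmod{p^4},\\
\Delta_p\Delta_{p^2}f_1&\equiv\theta_5p^4&&\pmod{p^5}.
\end{align*}
The left-hand sides are linear in the $\delta_s(x)$, and the probes with $j_s=1$ enter only through differences. So they are the components of a test $\Psi$, and $f$ is admissible. If $\Psi(f')=v\Psi(f)$, then $v\equiv1\pmod{p^2}$ by the first component. Such a $v$ fixes the other four values, which determine the $\theta_i$. Thus $f'=f$.

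For $a>5$, put $Q:=p^{a-5}$ and write $x=x'+Qx''$ with $|x'|<Q/2$ and $x''\in\Z_{p^5}$. Consider the $p^a$ permutations
\[
x\mapsto x'+Qf(x'')+\sum_{t<a-5}\tau_tp^{t+1}x_t\qquad(0\le\tau_t<p).
\]
In each old probe multiply $d_s$, $p^{c_s}$ and $p^{t_s}$ by $Q$. Then $\delta_s(x)$ becomes $Q\delta_s(x'')$, so we may keep the five components of $\Psi$, with their moduli multiplied by $Q$. For $t<a-5$ add the probe $(0,p^t,t+2,t+2)$. Its function $\delta_s$ is the constant $p^t+\tau_tp^{t+1}$, and we take it as a new component of $\Psi$. This value is also fixed when $v\equiv1\pmod{p^2}$, and we conclude as before.
\end{proof}

Theorem~\ref{sharp} follows from these three lemmas and Theorem~\ref{main}.

\section{Some results on permutation groups}\label{basic}
Permutations are composed from left to right. Let $W(p^a)$ be the group of those permutations $f$ of $\Z_{p^a}$ which have \textit{slopes} $\mu_t(f)\in\Z_p^\times$ such that
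\[
f(x+p^t)\equiv f(x)+\mu_t(f)p^t\pmod{p^{t+1}}\qquad(x\in\Z_{p^a},\ 0\le t<a).
\]
It permutes the cosets of every subgroup. Each $\mu_t$ is a homomorphism, and their common kernel $W_0(p^a)$ is a $p$-group.

\begin{lemma}\label{sylow}
The group $W_0(p^a)$ is the only Sylow $p$-subgroup of $\Sym(\Z_{p^a})$ containing the translations, and its normaliser is $W(p^a)$.
\end{lemma}
\begin{proof}
A $p$-group containing the translations has blocks of each size $p^t$, and these must be cosets. The group it induces on $\Z_{p^{t+1}}$ has a nontrivial centre, which consists of translations and so contains $x\mapsto x+p^t$. This gives the first assertion. The normaliser preserves the same blocks and normalises each of these central subgroups of order $p$, which gives the second.
\end{proof}

\begin{lemma}\label{coset}
Let $p$ be odd and let $P$ be a $p$-group of permutations of $\Z_{p^a}\times\{0,1\}$ which fixes both sides and contains $(x,i)\mapsto(x+1,i)$. Then each orbit $D$ of $P_{(0,0)}$ on side $1$ is a coset of a subgroup.
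\end{lemma}
\begin{proof}
We use induction on $a$, the case $a\le1$ being clear. Let $L$ be the subgroup of order $p$. By induction, $D+L$ is a coset of a subgroup $M\ge L$. The cosets of $L$ are blocks, so either $D=D+L$ or $D$ meets each of them at most once. We may assume the latter, and that $M>L$. Restricting to one block of size $p^2$ on each side, we reduce to the case where $a=2$ and $D$ is a transversal of $L$.

Define $\theta\colon\Z_{p^2}\to\Z_p$ by $\theta(d+pz):=z$ for $d\in D$. The pairs $((x,0),(y,1))$ with $y-x\in D$ form an orbit of $P$, and $P$ commutes with adding $p$ on side $1$. Hence $P$ preserves $\theta(y-x)$. Some element of $P_{(0,0)}$ acts on the two sides as $x\mapsto x+p\alpha(x)$ and $y\mapsto y+1+p\beta(y)$, where $\alpha$ and $\beta$ are functions on $\Z_p$. Therefore $\gamma(z):=\theta(z+1)-\theta(z)$ satisfies $\gamma(y-x)=\alpha(x)-\beta(y)$, and so is an affine function on $\Z_p$. As $p$ is odd, its values sum to $0$. But this sum is $\theta(p)-\theta(0)=1$, a contradiction.
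\end{proof}

The next statement is extracted from the classifications in~\cite{Jones,Li,SLZ}. We write $X^\infty$ for the last term of the derived series of $X$.

\begin{lemma}\label{primitive}
Let $X$ be a primitive group of degree $d$ with a regular cyclic or dihedral subgroup. Then $d=4$, or $d$ is prime and $X\le\AGL_1(d)$, or one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is affine of degree $8$ or $16$, with translation group $V$, and $T:=(X/V)^\infty$ is $\PSL_3(2)$ or $\Alt(i)$ with $5\le i\le8$.
\item[(b)] $X$ is almost simple, and its socle $T$ is $\Alt(d)$, or $\PSL_s(q)$ with $d=(q^s-1)/(q-1)$, or $\PSL_2(11)$ with $d=11$, or $M_d$ with $d\in\{11,12,22,23,24\}$.
\end{enumerate}
\end{lemma}

The following reduction is modelled on Muzychuk's for cyclic groups~\cite{Mu99}. Versions for restricted degrees, with a similar choice of primes, appear in~\cite{KS,DMMS}.

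\begin{lemma}\label{minimal}
Let $R_1$ and $R_2$ be transitive homomorphic images of dihedral groups, and suppose that $G=\langle R_1,R_2^g\rangle$ for every $g\in G$. Then $G$ has a chain of block systems, from the singletons to the whole set, in which each ratio of consecutive block sizes is a prime or $4$.
\end{lemma}
\begin{proof}
The hypothesis passes to the action on any block system. So it suffices to show that a minimal block $B$ of size $d>1$ has $d$ prime or $d=4$. Let $X$ be the primitive group induced on $B$, and let $K$ be the kernel of $G$ on the system containing $B$.

Let $E_i$ be the stabiliser of $B$ in the rotation subgroup of $R_i$. All subgroups of $E_i$ are normal in $R_i$, so $E_i$ is semiregular and $E_i\le K$. Either $E_i$ is regular on $B$, or it has index $2$ in a dihedral group regular on $B$. Thus Lemma~\ref{primitive} applies, and we must exclude (a) and (b). In case (b) put $V:=1$.

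If $d$ is a power of $2$, then the centraliser of $E_i$ in $T$ is a $2$-group. In case (b) this is already true of its centraliser in $\Sym(B)$. In case (a), a generator of $E_i$ has order at least $d/2$. So its linear part is a nontrivial unipotent element of $\GL_3(2)$ or a regular unipotent element of $\GL_4(2)$, and the centralisers of these are $2$-groups.

In all cases, then, the image of $K$ in $X/V$ does not centralise $T$, and so contains $T$. Letting $B$ vary, we map $K^\infty$ onto a subdirect product $N$ of copies of $T$. Thus $N=T_1\times\dots\times T_l$ with $T_j\cong T$, and each block corresponds to the projection on one factor, say $B$ to $T_1$. The group $G$ acts on $N$, and both $R_i$ are transitive on the factors. We now find subgroups $1<D_i<T_1$ normalised by the stabiliser of $T_1$ in $R_i$.

Suppose that $d$ is a power of $2$. Then $T$ is alternating, $\PSL_3(2)$, or $\PSL_2(q)$ with $q$ a Mersenne prime, so $\mathrm{Out}(T)$ is a $2$-group. An element of odd order of $R_i$ commutes with $E_i$. If it stabilises $T_1$, it therefore acts trivially on $T_1$. So the stabiliser induces a $2$-group on $T_1$, and normalises a Sylow $2$-subgroup $D_i$.

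Otherwise we are in case (b). We choose an odd prime $r\mid d$ such that the subgroup of order $r$ of $E_i$ acts on $B$ as a subgroup $D_i$ of $T$, and such that all semiregular subgroups of order $r$ are conjugate in $T$.
\begin{itemize}
\item For $\Alt(d)$, any odd prime $r\mid d$ will do.
\item For $M_{12}$ and $M_{24}$ take $r=3$, see~\cite{Atlas}. For $\PSL_2(11)$ of degree $11$, $M_{11}$, $M_{22}$ and $M_{23}$, take the largest prime dividing $d$.
\item For $\PSL_s(q)$ with $q=\ell^f$, $\ell$ prime and $q^s\ne64$, take a primitive prime divisor of $\ell^{fs}-1$, which exists by Zsigmondy's theorem. It does not divide $|X:T|$, and the Sylow $r$-subgroups are cyclic.
\item For $q^s=64$ take $(d,r)=(63,3)$, $(21,7)$ or $(9,3)$. In the first case $X=\GL_6(2)$, and the relevant elements have minimal polynomial $x^2+x+1$. In the other two the Sylow $r$-subgroups of $T$ are cyclic. When $d=9$, the group $D_i$ consists of cubes and $|X:T|$ divides $3$.
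\end{itemize}
Since $D_i$ comes from a normal subgroup of $R_i$, it is normalised as required.

The product of the $R_i$-conjugates of $D_i$ is an $R_i$-invariant subgroup of $N$, with one direct factor in each $T_j$. By the choice of the $D_i$, these two products are conjugate in $N$. Hence the first is normalised by $\langle R_1,R_2^g\rangle=G$, for a suitable $g$. But it is not normal in $N$, a contradiction.
\end{proof}

\section{Notation and first reductions}\label{notation}
Let $\pi$ be the set of primes dividing $n$, with $2$ and $3$ omitted if $n$ is even. Write $n=n_0m$, where $m$ is the $\pi$-part of $n$. For $p\in\pi$, let $p^a$ be the $p$-part of $n$. We write $\Z_n=\Z_{n_0}\times\Z_m=\Z_{n_0}\times\prod_{p\in\pi}\Z_{p^a}$ and identify this group with $C$. Thus $v\in\Omega$ has an image in $\Lambda:=\Z_{n_0}\times\{0,1\}$ and coordinates $v_p\in\Z_{p^a}$. Subscripts such as $p$, $p'$, ${>}p$ and ${\ge}p$ on a cyclic group denote its Hall subgroups. A \textit{$p$-class} is an orbit of $C_{\ge p}$.

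A permutation $g$ of $\Omega$ is \textit{triangular} if it induces a permutation of $\Lambda$ and, for each $p\in\pi$ and each $p$-class $\lambda$, there is $g_\lambda\in W(p^a)$ with $(v^g)_p=g_\lambda(v_p)$ for all $v\in\lambda$. Triangular permutations permute the $p$-classes. They form a group $U$ containing the normaliser of $R$, and $(gg')_\lambda=g_\lambda g'_{\lambda^g}$.

Suppose that $H\le U$ induces on $\Lambda$ a group whose order involves only primes dividing $n_0$. Then $H$ is solvable, and induces a $p'$-group on the set of $p$-classes. Consequently:
\begin{equation}\label{tower}
\text{\parbox{0.82\textwidth}{the $p$-elements of $H$ fix every $p$-class, and the group induced by $H$ on the orbits of $C_{>p}$ has a normal Sylow $p$-subgroup.}}
\end{equation}

Fix a Cayley digraph $\Gamma$ of $R$.

\begin{reduction}\label{red}
Every Cayley digraph of $R$ isomorphic to $\Gamma$ has the form $\Gamma^\varphi$ with $\varphi\in U$.
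\end{reduction}
\begin{proof}
Among the isomorphisms from $\Gamma$ to the given digraph, choose $\varphi$ so that $G:=\langle R,\varphi R\varphi^{-1}\rangle$ has least order. Lemma~\ref{minimal} applies to $G$, and replacing $\varphi$ by $g\varphi$ with $g\in G$ does not change $G$.

We may assume that $\pi\neq\emptyset$. Let $p$ be its largest member. Each ratio in Lemma~\ref{minimal} is at most $p$, so the orbits of a Sylow $p$-subgroup $P\ge C_p$ of $G$ have length at most $p^a$. We may assume that $\varphi C_p\varphi^{-1}\le P$. Then $P$, $C_p$ and $\varphi C_p\varphi^{-1}$ have the same orbits, and $\varphi$ permutes these. By Lemma~\ref{sylow}, $P$ acts on each orbit inside $W_0(p^a)$. The map induced by $\varphi$ from one orbit to another therefore conjugates $W_0(p^a)$ to a Sylow subgroup containing the translations. So it lies in $W(p^a)$.

The group induced by $G$ on the set of these orbits again satisfies the hypothesis of Lemma~\ref{minimal}, and we continue with the next prime. Further replacements of $\varphi$ by $g\varphi$ keep the property just obtained, because every element of $G$ has it.
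\end{proof}

For the rest of the paper, $G$ is a group with $R\le G\le\Aut(\Gamma)\cap U$, and
\[
\I:=\{\varphi\in U\mid\varphi R\varphi^{-1}\le G\}.
\]
Note that $G\subseteq\I=G\I$. Whatever we prove for $(\Gamma,G)$ also holds for $(\Gamma^\varphi,G^\varphi)$ when $\varphi\in\I$.

The next lemma plays the role of the relation $\equiv$ in~\cite{DMS}. It is a two-orbit analogue of the description of circulant Schur rings with trivial radical in~\cite{EP}.

\begin{lemma}\label{rigid}
Let $K$ be the kernel of $G$ on $\Lambda$. Let $v,w\in\Omega$, let $N$ be the stabiliser in $\Z_m$ of the set $w^{K_v}$, and let $\varphi\in\I$. Then $(w+N)^\varphi=w^\varphi+N$. Moreover, if $p\in\pi$ and $p^t\in\Z_{p^a}\setminus N$, then $\mu_t(\varphi_\lambda)=\mu_t(\varphi_{\lambda'})$, where $\lambda$ and $\lambda'$ are the $p$-classes of $v$ and $w$.
\end{lemma}
\begin{proof}
View $(v,w)^K$ as a bipartite graph between disjoint copies of $v+\Z_m$ and $w+\Z_m$. The cyclic subgroups $\Z_m$ and $\varphi\Z_m\varphi^{-1}$ of $K$ are regular on both parts. So a $K$-invariant partition of a part consists of the orbits of a subgroup of $\Z_m$, and also of the subgroup of the same order of $\varphi\Z_m\varphi^{-1}$. The classes of vertices with equal neighbourhoods are the orbits of $N$, and the first assertion follows.

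The component of $v$ has parts $v+M$ and $w+M$, for a subgroup $M\ge N$. Let $\Sigma$ be its quotient by $N$. This is a connected graph in which distinct vertices have distinct neighbourhoods. Let $X$ be the edge-transitive group induced on $\Sigma$ by the stabiliser in $K$ of the component. Let $Z$ and $Z'$ be the images of $M$ and $\varphi M\varphi^{-1}$ in $X$. Both are regular on each part.

We prove, by downward induction on $p\in\pi$, that $Z_p=Z'_p$ is the unique Sylow $p$-subgroup of $Y:=\mathbf C_X(Z_{>p})$. By induction, $Y$ is normal in $X$, contains $Z$ and $Z'$, and has $Z_{>p}$ as a central Hall subgroup. Hence $Y=Z_{>p}\times Y_1$. An element of $Y$ fixing every orbit of $Z_{>p}$ has order dividing $|Z_{>p}|$, so $Y_1$ is faithful on these orbits. By~\eqref{tower} applied to $K$, the group $Y_1$ has a normal Sylow $p$-subgroup $P$. Then $P\unlhd X$, and the orbits of $P$, being blocks of $p$-power size, are those of $Z_p$.

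For an edge $(x,y)$ of $\Sigma$, Lemma~\ref{coset} shows that $y^{P_x}$ is an orbit of a subgroup of $Z_p$. By edge-transitivity this subgroup does not depend on the edge. It therefore preserves the neighbourhood of $x$, and so is trivial. Thus $P_x=P_y$. Connectivity gives $P_x=1$, and hence $P=Z_p=Z'_p$. This completes the induction.

Since $Z=Z'$, there is a unit $u$ with $(x+z)^\varphi\in x^\varphi+uz+N$ for $x\in\{v,w\}$ and all $z\in M$. This gives the second assertion when $p^t\in M$.

Suppose that $p^t\notin M$, and put $z:=\varphi_\lambda(v_p+p^t)-\varphi_\lambda(v_p)$. Apply in turn the translation by $p^t$, then $\varphi$, the translation by $-z$, and $\varphi^{-1}$. The result is an element of $K$ which, when followed by a suitable element of $C_{>p}$, fixes $v$. It then maps $w$ into $w+M$. As $M_p\le p^{t+1}\Z_{p^a}$, we get $\varphi_{\lambda'}(w_p+p^t)-\varphi_{\lambda'}(w_p)\equiv z\pmod{p^{t+1}}$, as required.
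\end{proof}

\section{Case I: isomorphisms which fix the sides}\label{caseI}
Let $\I^+$ and $G^+$ consist of the elements of $\I$ and $G$ fixing both sides. We first show that their effect on connection sets can be computed one prime at a time, as happens for the generalised multipliers of~\cite{Mu04}.

Let $N^*:=\{z\mid S_1+z=S_1\}$, where $S_0,S_1$ are the connection sets of $\Gamma$. The cosets of $N^*$ on side $1$ are the classes of vertices with the same in-neighbours on side $0$. For $\varphi\in\I^+$ the corresponding subgroup for $\Gamma^\varphi$ has the same order, and so equals $N^*$. Hence $\varphi$ induces a permutation of the disjoint union
\[
\overline\Omega:=\Z_n\sqcup\Z_n/N^*,
\]
on which we work throughout this section. Let $\overline\Lambda$ be the set of $\Z_m$-orbits on $\overline\Omega$. The $p$-coordinate on side $j$ now lies in $\Z_{p^{a_j}}$, where $a_1\le a_0=a$, and the induced permutations are still triangular. We regard $S:=S_0\sqcup S_1$ as a subset of $\overline\Omega$. By construction,
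\begin{equation}\label{aperiodic}
\text{no nontrivial translation of }\Z_n/N^*\text{ fixes }S_1.
\end{equation}

For $p\in\pi$, let $\lambda_0$ be the $p$-class of $o$. For a $p$-class $\lambda$ on side $j$, let $e(\lambda)$ be the largest $e\le a_j$ such that
\[
\mu_t(\varphi_\lambda)=\mu_t(\varphi_{\lambda_0})\qquad\text{for all }t<e\text{ and all }\varphi\in\I^+.
\]
Lemma~\ref{rigid}, applied to $o$ and any point $w$, gives the following when $\varphi\in\I^+$ fixes $o$:
\begin{equation}\label{free}
\text{\parbox{0.82\textwidth}{whether $w^\varphi$ lies in $S^\varphi$ is unaffected if, for each $p\in\pi$, we change $(w^\varphi)_p$ by a multiple of $p^{e(\lambda)}$, where $\lambda$ is the $p$-class of $w$.}}
\end{equation}
Taking $\varphi=1$ and using~\eqref{aperiodic}, we find a $p$-class $\lambda_1$ on side $1$ with $e(\lambda_1)=a_1$. Clearly $e(\lambda_0)=a_0$.

A permutation $F$ of $\overline\Omega$ fixing the sides is \textit{split} if it acts separately on $\overline\Lambda$ and on each $p$-coordinate, in the latter case by an element $F_p\in W(p^{a_0})\times W(p^{a_1})$. We view $F_p$, and $C_p$, as acting on $\Z_{p^{a_0}}\sqcup\Z_{p^{a_1}}$. For $\varphi\in\I^+$, let $\hat\varphi$ be the split permutation which agrees with $\varphi$ on $\overline\Lambda$ and has $\hat\varphi_p=(\varphi_{\lambda_0},\varphi_{\lambda_1})$. If $a=1$, equality of the slopes shows that $\hat\varphi_p$ normalises $C_p$.

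We say that $\varphi$ is \textit{$p$-flat} if $\varphi_\lambda\equiv\varphi_{\lambda_j}\pmod{p^{e(\lambda)}}$ for every $p$-class $\lambda$ on side $j$, for $j=0,1$. By~\eqref{free},
\begin{equation}\label{hat}
S^\varphi=S^{\hat\varphi}\quad\text{if $\varphi$ fixes $o$ and is $p$-flat for all $p\in\pi$.}
\end{equation}
We do not claim that $\hat\varphi$ is an isomorphism.

Let $H$ be the group induced on $\overline\Omega$ by those elements of $G^+$ which normalise $C$ in the action on $\overline\Lambda$. They act on the two sides of $\overline\Lambda$ as maps $x\mapsto ux+c_j$, so $H$ is solvable and satisfies~\eqref{tower}.

We use P.~Hall's theorems~\cite[Chapter~9]{Robinson}. For each prime $r$, choose a Hall $r'$-subgroup $H_{r'}$ of $H$ containing $C_{r'}$. Intersections of members of this family are Hall subgroups, and any two families of Hall $r'$-subgroups, one for each $r$, are simultaneously conjugate. In particular, $H_p:=\bigcap_{r\ne p}H_{r'}$ is a Sylow $p$-subgroup.

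For $p\in\pi$, the group $H_{p'}$ contains a Hall $p'$-subgroup of the stabiliser of some point on side $0$. The orbit of that point under $H_{p'}$ has length $n/p^a$, so it is an orbit of $C_{p'}$. After conjugating each $H_{p'}$ by a translation, we may assume that
\begin{equation}\label{zero}
(o^g)_p=0\qquad\text{for all }g\in H_{p'}\text{ and }p\in\pi.
\end{equation}

\begin{lemma}\label{flat}
If $\varphi\in\I^+$ and $\varphi C_{p'}\varphi^{-1}\le H_{p'}$, then $\varphi$ is $p$-flat. In particular, every $g\in H_{p'}$ is $p$-flat. Moreover, the maps $\hat g_p$ with $g\in H_{p'}$ commute with each other.
\end{lemma}
\begin{proof}
The group $C_{p'}$ is transitive on the $p$-classes of side $j$ and does not change $p$-coordinates. So the maps $g_\lambda$, for $g\in H_{p'}$ and $\lambda$ on side $j$, all arise from the stabiliser of $\lambda_j$ in $H_{p'}$. They therefore form a $p'$-subgroup $A_j$ of $W(p^{a_j})$. An element of $A_j$ whose first $e$ slopes are $1$ is trivial modulo $p^e$, because $W_0(p^e)$ is a $p$-group. In particular, $A_j$ is abelian.

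For $g\in\varphi C_{p'}\varphi^{-1}$ we have $\varphi_\lambda=g_\lambda\varphi_{\lambda^g}$. Hence $\varphi_\lambda\in A_j\varphi_{\lambda_j}$ for all $\lambda$ on side $j$. The first $e(\lambda)$ slopes of $\varphi_\lambda$ and $\varphi_{\lambda_j}$ agree, so these maps are congruent modulo $p^{e(\lambda)}$.
\end{proof}

If $g\in H$ fixes $\lambda_0$, then $e(\lambda^g)=e(\lambda)$ for all $\lambda$, since $g\I^+=\I^+$ and slopes are multiplicative. So the $p$-flat elements of $H$ fixing $\lambda_0$ form a group $L_p$, on which $g\mapsto\hat g_p$ is a homomorphism. Put
\[
P_p:=\{\hat g_p\mid g\in H_p\cap L_p\},\qquad Q_p:=(H_p\cap L_p)_o.
\]
Both membership of $L_p$ and the value of $\hat g_p$ depend only on the action on the orbits of $C_{>p}$. By~\eqref{tower}, $\hat g_p$ therefore normalises $P_p$ for all $g\in L_p$. By~\eqref{zero}, the image of $Q_p$ is the stabiliser in $P_p$ of the point $0$ on side $0$. Finally, Lemma~\ref{flat} and~\eqref{hat} show that, for $g\in Q_p$,
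\begin{equation}\label{moves}
\text{\parbox{0.82\textwidth}{$\hat g$ fixes $o$ and $S$ and is trivial on $\overline\Lambda$; each $\hat g_q$ normalises $P_q$; and $\hat g_q=1$ for $q<p$.}}
\end{equation}

We need one more observation. Let $d'\mid d$ and let $J$ be an abelian group of permutations of $\Z_d\sqcup\Z_{d'}$ of the form $(x\mapsto ux,\ x\mapsto ux+c)$. Then
\begin{equation}\label{abelian}
|J|\le d.
\end{equation}
Indeed, if the subgroup with $u=1$ has order $l$, then commutativity forces $u\equiv1\pmod l$ throughout $J$, which leaves at most $d/l$ values of $u$.

\begin{proposition}\label{count}
\begin{enumerate}
\item[(i)] The group induced by $H$ on $\overline\Lambda$ has order at most $n_0^2$.
\item[(ii)] The digraphs $\Gamma^\varphi$, where $\varphi\in\I^+$ normalises $C$ in the action on $\overline\Lambda$, lie in at most $k(m)$ equivalence classes.
\end{enumerate}
\end{proposition}
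\begin{proof}
(i) The Hall subgroup $\bigcap_{p\in\pi}H_{p'}$ of $H$ induces the same group on $\overline\Lambda$ as $H$. Let $g,g'$ be elements of it fixing the image of $o$. They fix $o$ by~\eqref{zero}, so $\hat g$ and $\hat g'$ fix $S$. By Lemma~\ref{flat}, $[\hat g,\hat g']$ is trivial on all $p$-coordinates. It is thus the identity on side $0$ and a translation on side $1$, and hence is trivial by~\eqref{aperiodic}. Now~\eqref{abelian} bounds the point stabiliser by $n_0$, and (i) follows.

(ii) Here $\varphi C\varphi^{-1}\le H$. Multiplying $\varphi$ on the left by an element of $G^+$ with image in $H$, we may assume that $\varphi C_{r'}\varphi^{-1}\le H_{r'}$ for all $r$. Multiplying on the right by a map $(x,i)\mapsto(ux+c_i,i)$, we may also assume that $\varphi$ fixes $o$ and is trivial on $\overline\Lambda$. Neither step changes the equivalence class of $\Gamma^\varphi$.

Now $\varphi$ is $p$-flat for all $p\in\pi$, so $S^\varphi=S^{\hat\varphi}$. The elements of $\varphi C_p\varphi^{-1}\le H_p$ are $p$-flat too, so $\hat\varphi_pC_p\hat\varphi_p^{-1}\le P_p$. Let $\mathcal F$ be the set of split permutations $F$ which fix $o$, are trivial on $\overline\Lambda$, and satisfy
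\[
Z_p(F):=F_pC_pF_p^{-1}\le P_p\quad(p\in\pi),\qquad Z_p(F)=C_p\quad\text{if }p^2\nmid n.
\]
Then $\hat\varphi\in\mathcal F$, and it suffices to count the sets $S^F$, for $F\in\mathcal F$, up to equivalence.

Let $c_p$ be the number of $P_p$-conjugacy classes of the subgroups $Z_p(F)$, and fix representatives. By~\eqref{moves}, replacing $F$ by $\hat gF$ with $g\in Q_p$ keeps $F$ in $\mathcal F$, and changes neither $S^F$ nor $Z_q(F)$ for $q<p$. As $Z_p(F)$ is transitive on $\Z_{p^{a_0}}$, such a replacement can take it to any of its $P_p$-conjugates. Treating the primes in increasing order, we can thus make every $Z_p(F)$ one of the representatives.

If $Z_p(F)=Z_p(F')$ for all $p$, then $F^{-1}F'$ normalises $C$ and fixes $o$. It is then induced by an automorphism of $R$. So there are at most $\prod_pc_p$ classes. Since $c_p=1$ when $a=1$, it remains to prove that $c_p\le p^a$.

Let $J$ be the stabiliser of $0$, on side $0$, in the normaliser of $Z_p(F)$ in $P_p$. Then $F_p^{-1}JF_p$ consists of maps $(x\mapsto ux,\ x\mapsto ux+c)$. Take $g,g'\in Q_p$ with $\hat g_p,\hat g'_p\in J$. The commutator $[\hat g,\hat g']$ fixes $S$ and, by Lemma~\ref{flat}, acts only on the $p$-coordinate. So $F^{-1}[\hat g,\hat g']F$ is the identity on side $0$ and, on side $1$, a translation fixing $S_1^F$. Since $F$ permutes the cosets of every subgroup, \eqref{aperiodic} shows that this translation is trivial. Hence $J$ is abelian, and $|J|\le p^a$ by~\eqref{abelian}.

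Each class therefore contains at least $|P_p|/p^{2a}$ subgroups, each with $p^a(1-1/p)$ generators. All these generators lie outside the subgroup of index $p$ of $P_p$ which acts trivially modulo $p$ on side $0$. Thus
\[
c_p\cdot\frac{|P_p|}{p^{2a}}\cdot p^a\Bigl(1-\frac1p\Bigr)\le|P_p|\Bigl(1-\frac1p\Bigr),
\]
that is, $c_p\le p^a$.
\end{proof}

Suppose that $n$ is odd, and take $G=\Aut(\Gamma)\cap U$. Here $n_0=1$, so every $\varphi\in\I$ fixes or swaps the sides. As $\Gamma^{\varphi b}=\Gamma^\varphi$, we may assume that it fixes them. Reduction~\ref{red} and Proposition~\ref{count}(ii) now give $h(n)\le k(n)$.

\section{Case II: isomorphisms which need not respect the sides}\label{caseII}
It remains to treat even $n$. If $3\mid n$, take $G=\Aut(\Gamma)\cap U$. If $3\nmid n$, then $R$ induces a $2$-group on $\Lambda$. In that case let $G\ge R$ be the preimage in $\Aut(\Gamma)\cap U$ of a Sylow $2$-subgroup of the group induced on $\Lambda$. By Reduction~\ref{red} and Sylow's theorem, it suffices in both cases to count the $\Gamma^\varphi$ with $\varphi\in\I$. Multiplying on the right by an element of $R$, we may assume that $\varphi$ fixes $o$.

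Consider first $\varphi\in\I^+$. Let $X$ be the group induced by $G^+$ on $\overline\Lambda$. Let $c$ be the number of $X$-conjugacy classes of the cyclic groups of order $n_0$ induced by the $\varphi C\varphi^{-1}$. Let $\delta$ be the proportion of elements of $X$ which are $n_0$-cycles on side $0$. Apply Proposition~\ref{count} to $(\Gamma^\varphi,G^\varphi)$ for one $\varphi$ from each class. By part (ii), each class accounts for at most $k(m)$ inequivalent digraphs. By part (i), it contains at least $|X|/n_0^2$ subgroups. Counting their generators, we get
\begin{equation}\label{top}
c\le\delta n_0^2/|\Z_{n_0}^\times|.
\end{equation}

For general $\varphi$, let $\Theta(\varphi)\subseteq\Lambda$ be the preimage under $\varphi$ of side $0$ of $\Lambda$. It contains the image $\bar o$ of $o$. Let $\Theta_i=\Theta(\varphi_i)$, for $1\le i\le s$, represent the $G_o$-orbits on these sets. Then each $\varphi$ lies in $G_o\varphi_i\psi$, for some $i$ and some $\psi$ fixing the sides. The preceding paragraph, applied to $(\Gamma^{\varphi_i},G^{\varphi_i})$, gives numbers $c_i$ and $\delta_i$. The number $h$ of equivalence classes of Cayley digraphs isomorphic to $\Gamma$ satisfies
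\begin{equation}\label{total}
h\le k(m)\sum_ic_i\le k(m)\frac{n_0^2}{|\Z_{n_0}^\times|}\sum_i\delta_i,
\end{equation}
by~\eqref{top}.

Let $Y$ be the group induced by $G$ on $\Lambda$. The stabiliser $Y_i$ of $\Theta_i$ is transitive on $\Theta_i$, and a proportion $\delta_i$ of its elements are $n_0$-cycles on $\Theta_i$. So the number of elements of $Y$ whose cycle through $\bar o$ is a $Y_{\bar o}$-image of $\Theta_i$ is
\[
|Y_{\bar o}:Y_{\bar o}\cap Y_i|\,\delta_i|Y_i|=\delta_in_0|Y_{\bar o}|=\delta_i|Y|/2.
\]
As $G_o$ induces $Y_{\bar o}$, these sets of elements are disjoint for different $i$. Hence $\sum_i\delta_i\le2$.

If $3\mid n$, then $|\Z_{n_0}^\times|=n_0/3$ and $n_0\le6k(n_0)$. So~\eqref{total} gives $h\le6n_0k(m)\le36k(n)$.

If $3\nmid n$ and $4\mid n$, then $Y$ is a transitive $2$-group, and so has a system of four blocks of size $n_0/2$. The elements counted above move the block containing $\bar o$, so $\sum_i\delta_i\le3/2$. As $|\Z_{n_0}^\times|=n_0/2$, we get $h\le3n_0k(m)=3k(n)$.

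Finally, if $n_0=2$, then $|\Lambda|=4$. Thus $s\le3$ and every $c_i$ equals $1$, so $h\le3k(m)=3k(n)$. This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{Babai} L. Babai, Isomorphism problem for a class of point-symmetric structures, \textit{Acta Math. Acad. Sci. Hungar.} \textbf{29} (1977), 329--336.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \textit{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{DM} T. Dobson, J. Morris, Using a new class of group closure on the Cayley isomorphism problem, arXiv:2612.07956.
\bibitem{DMMS} T. Dobson, J. Morris, M. Muzychuk, P. Spiga, More CI-groups with respect to ternary relational structures, arXiv:2602.08802.
\bibitem{DMS} E. Dobson, J. Morris, P. Spiga, A comment on: ``Further restrictions on the structure of finite DCI-groups'', arXiv:1402.4373.
\bibitem{DMuS} T. Dobson, M. Muzychuk, P. Spiga, Generalised dihedral CI-groups, arXiv:2008.00200.
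\bibitem{EP} S. Evdokimov, I. Ponomarenko, Characterization of cyclotomic schemes and normal Schur rings over a cyclic group, \textit{St. Petersburg Math. J.} \textbf{14} (2003), 189--221.
\bibitem{Jones} G. A. Jones, Cyclic regular subgroups of primitive permutation groups, \textit{J. Group Theory} \textbf{5} (2002), 403--407.
\bibitem{KS} I. Kov\'acs, G. Somlai, Dihedral groups of square-free order are DCI-groups, arXiv:2509.02778.
\bibitem{Li} C. H. Li, Finite edge-transitive Cayley graphs and rotary Cayley maps, \textit{Trans. Amer. Math. Soc.} \textbf{358} (2006), 4605--4635.
\bibitem{Morris} J. Morris, Dihedral groups of order $2pq$ or $2pqr$ are DCI, arXiv:2311.12277.
\bibitem{Mu99} M. Muzychuk, On the isomorphism problem for cyclic combinatorial objects, \textit{Discrete Math.} \textbf{197/198} (1999), 589--606.
\bibitem{Mu04} M. Muzychuk, A solution of the isomorphism problem for circulant graphs, \textit{Proc. London Math. Soc.} \textbf{88} (2004), 1--41.
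\bibitem{Robinson} D. J. S. Robinson, \textit{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.
\bibitem{Ruzsa} I. Z. Ruzsa, Solving a linear equation in a set of integers I, \textit{Acta Arith.} \textbf{65} (1993), 259--282.
\bibitem{SLZ} S. J. Song, C. H. Li, H. Zhang, Finite permutation groups with a regular dihedral subgroup, and edge-transitive dihedrants, \textit{J. Algebra} \textbf{399} (2014), 948--959.
\end{thebibliography}
\end{document}
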